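\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Main Theorem}
\newtheorem*{beau}{Beau bounds}
\newtheorem*{rigid}{Rigidity}
\newtheorem*{realb}{Real bounds}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\epsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\mod}{\operatorname{mod}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A short proof of the renormalization horseshoe theorem]
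{The full renormalization horseshoe for unimodal maps:\\ a short proof through hairiness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avila and Lyubich showed that, in every even degree, renormalization has a full horseshoe which attracts all real infinitely renormalizable hybrid classes exponentially fast. We give a shorter proof from the same a priori bounds. The Julia set is almost dense at deep renormalization scales, so there all real conjugacies between two given germs almost coincide. This lets us apply the Schwarz Lemma directly to Beltrami coefficients. Continuity of the inverse coding follows from a normal family argument and a lemma on gaps between critical values.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The stable half of the Renormalization Conjecture}
Feigenbaum, Coullet and Tresser proposed that universality in families of unimodal maps comes from hyperbolicity of a renormalization operator. For bounded combinatorics this was confirmed by Sullivan, McMullen and Lyubich \cite{S,M2,L2}, and for all real combinatorics in degree two by Lyubich \cite{L3}. Avila and Lyubich \cite{AL} then established the stable half of the picture in every even degree: a horseshoe containing all real combinatorics, and exponential convergence to it. The purpose of this paper is to prove their theorem more simply.

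\subsection{Statement of the result}\label{statement}
Fix an even $d\ge 2$. All polynomial-like maps $f:U\to V$ below have degree $d$, a single critical point, and connected filled Julia set $K(f)$. Such a map is \emph{normalized} if $f(z)=c+z^d+O(z^{d+1})$, and its \emph{modulus} is that of $V\setminus\overline U$. Maps that share their filled Julia set and agree near it represent the same \emph{germ}. We write $\mod f$ for the supremum of the moduli of the representatives, and $\cC(\eps)$ for the set of normalized germs with $\mod f\ge\eps$. Convergence $f_j\to f$ means uniform convergence of representatives near $K(f)$.

Let $\cI^\R$ be the space of normalized real infinitely renormalizable germs, and $\cI^{(\R)}$ the union of their hybrid classes. A \emph{hybrid leaf} is a path component of a hybrid class. The renormalizations of $f\in\cI^{(\R)}$ are the normalized germs
\[
R^nf(z)=a_n^{-1}f^{q_n}(a_nz),\qquad a_n=a_n(f).
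\]
This determines $a_n$ up to a $(d-1)$-th root of unity. We keep the convention of \cite{AL}, in which $a_n$ is real for real germs and continuous along hybrid leaves, and linearly conjugate germs have the same renormalization. (For another convention on complex germs, the theorem holds up to these rotations.)

The \emph{type} of $f\in\cI^\R$ is the permutation of the intervals in its first renormalization cycle. Let $\Sigma$ be the space of two-sided sequences of types, a product of countably infinite discrete spaces, and let $\sigma$ be the shift.

The Carath\'eodory distance in a hybrid leaf is $\dist(f,g)=\sup|\phi(g)|$, where $\phi$ ranges over the path holomorphic functions from the leaf to $\D$ with $\phi(f)=0$. From the definition of these functions in \cite{AL} we need only that they are holomorphic along the Beltrami disks $t\mapsto f_{t\mu}$ of \S\ref{deform}.

\begin{main}[Avila--Lyubich]
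There are a precompact $R$-invariant set $\cA\subset\cI^\R$ and a homeomorphism $\Phi:\Sigma\to\cA$ such that $\Phi\circ\sigma=R\circ\Phi$ and $\Phi(\omega)$ has type $\omega_0$.

There is $\lambda=\lambda(d)<1$ with the following property. For every $f\in\cI^{(\R)}$ there is $g\in\cA$ such that, for $n\ge1$, the germs $R^nf$ and $R^ng$ lie in one hybrid leaf and
\[
\dist(R^nf,R^ng)\le C\lambda^n .
\]
For $n\ge n_0$ we also have $|R^nf-R^ng|\le C\lambda^n$ on the $\rho$-neighborhood of $K(R^ng)$. The constants $C$, $n_0$ and $\rho>0$ depend only on $d$ and a lower bound for $\mod f$.
\end{main}

Besides basic quasiconformal, polynomial-like and unimodal theory, we quote three results, all of which are also inputs to \cite{AL}: beau bounds for real maps, rigidity of real polynomials, and Martens' real bounds. From \cite{AL} itself we take only definitions.

\subsection{Outline of the proof}
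Describe the germs hybrid equivalent to a real germ $f$ by $f$-invariant Beltrami coefficients $\mu$. Renormalization acts on $\mu$ by zooming in at the origin. We must show that the zoomed conjugacies tend to the identity.

\smallskip\noindent\emph{Hairiness} (\S\ref{hair}). Zooms of $K(f)$ become dense in the plane, uniformly in the combinatorics. All real conjugacies between two given germs agree on $K(f)$. Hence a limit of zoomed conjugacies does not depend on which conjugacy we start with.

\smallskip\noindent\emph{The Schwarz Lemma} (\S\ref{uniform}). Let $\kappa$ be the supremum of the norms of the Beltrami coefficients of such limits. Since we may choose the conjugacy, beau bounds give $\kappa<1$. If $\kappa>0$, each limit occurs at $t=\kappa$ in a holomorphic motion over $\D$ whose coefficients have norm at most $\kappa$ for \emph{all} real $t$. The Schwarz Lemma then improves the bound $\kappa$ by a definite factor. So $\kappa=0$.

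\smallskip\noindent\emph{The rate} (\S\ref{expo}). Vitali's theorem extends this to complex $\mu$. A second use of the Schwarz Lemma shows that a fixed iterate of $R$ halves the norm of the coefficient.

\smallskip\noindent\emph{Horseshoe} (\S\ref{horse} and Appendix \ref{app}). The only delicate point is continuity of $\Phi^{-1}$. We show that renormalized polynomials which converge near $0$ to a point of $\cA$ converge near the whole real line. Counting their critical points then bounds the preceding period.

\subsection{Comparison with earlier approaches}
To the best of our knowledge, \cite{AL} has remained the only proof covering all real combinatorics and all even degrees; Wang's multimodal extension \cite{W} follows the same plan. That proof identifies the hybrid leaves with one another through external maps. It extracts a holomorphic retraction from almost periodic cocycles, and shows that the real retract is a compact contractible manifold, hence a point. None of these steps appears here. There is also a short argument in \cite[\S5]{AL} which assumes beau bounds for \emph{complex} maps. Direct proofs of such bounds are much harder (see \cite{KKL} for recent progress), and we do not use them.

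Several of our ideas are older. Prolonging a Beltrami path and using beau bounds to see that it is inefficient is Sullivan's strategy \cite{S,MvS}. He carried it out with Teichm\"uller theory of laminations, and our main observation is that hairiness can replace that theory. Hairiness, and its proof by hyperbolic expansion, are due to McMullen \cite{M2} for bounded combinatorics. Hinkle \cite{H} treated essentially bounded combinatorics. Obtaining the exponential rate from the Schwarz Lemma goes back to \cite{L2}, and analytic continuation from the real slice is used in \cite{AL}. We construct the horseshoe as in \cite{L3,AL}.

Approaching continuity of $\Phi^{-1}$ through analytic continuation along $\R$ is also an idea of \cite{AL}. There and in \cite{W} it requires compactness of transition maps and Yoccoz's estimates for saddle-node cascades. We need only that limits of sets of critical values are nowhere dense.

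\subsection{Basic notation}
We write $p_c(z)=z^d+c$, $\|\cdot\|$ for the $L^\infty$ norm, and $\mu[h]=\bar\partial h/\partial h$. For a real germ, $I(f)=K(f)\cap\R$. ``Symmetric'' refers to complex conjugation for planar objects, and to $x\mapsto-x$ for intervals. Maps of $\C$ converge locally uniformly. All constants may depend on $d$.

\section{Hybrid classes, Beltrami coefficients, and renormalization}

\subsection{Deformations}\label{deform}
Let $f\in\cI^\R$. A Beltrami coefficient $\mu$ on $\C$ with $\|\mu\|<1$ is \emph{$\eps$-admissible} for $f$ if it vanishes on $K(f)$ and is invariant under a symmetric representative of modulus at least $\eps$. Let $h_\mu$ be the quasiconformal map of $\C$ with coefficient $\mu$ for which
\[
f_\mu=h_\mu\circ f\circ h_\mu^{-1}
\]
is normalized. The remaining root of unity is fixed by continuity along $s\mu$, $0\le s\le1$, starting from $h_0=\id$. By the Measurable Riemann Mapping Theorem, $h_\mu(z)$ is holomorphic as $\mu$ varies in a complex line.

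Put $\mu^*(z)=\overline{\mu(\bar z)}$, and call $\mu$ \emph{real} if $\mu^*=\mu$. In that case $h_\mu$ is symmetric and increasing on $\R$, and $f_\mu\in\cI^\R$.

A sequence $(f_j,\mu_j)$, with $f_j\in\cI^\R$, is \emph{bounded} if $\sup\|\mu_j\|<1$ and every $\mu_j$ is $\eps$-admissible for $f_j$, with one $\eps>0$.

\subsection{Background}
We use the following standard facts \cite{DH,M1,M2,MvS}.

\smallskip\noindent(P1) \emph{Compactness.} Let $f:U\to V$ be normalized, of modulus at least $\eps$. With constants depending on $\eps$, we have $\diam K(f)\asymp1$, and the distances from $K(f)$ to $\partial f^{-1}(U)$ and from $U$ to $\partial V$ are bounded below. Given $r>0$, some polynomial-like restriction has range within distance $r$ of $K(f)$ and modulus bounded below in terms of $\eps$ and $r$. It can be taken symmetric if $f$ is real. Maps of modulus at least $\eps$ with uniformly bounded ranges form a compact set in the Carath\'eodory topology. The space $\cC(\eps)$ is compact and metrizable.

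\smallskip\noindent(P2) \emph{Straightening.} If $f\in\cI^\R$ and $g$ are hybrid equivalent germs in $\cC(\delta)$, then $g$ is linearly conjugate to some $f_\mu$, where $\mu$ is $\eps(\delta)$-admissible and $\|\mu\|\le k(\delta)<1$. If $g$ is real, we can take $\mu$ real and $g=f_\mu$. Every real germ is hybrid equivalent to a real $p_c$.

\smallskip\noindent(P3) \emph{The Julia set.} For $f\in\cI^\R$, all cycles are repelling, the critical orbit is infinite, and the iterated preimages of $0$ are dense in $K(f)$. Thus $K(f)$ is the closure of the union of the trees $f^{-i}(I(f))$. Each tree is obtained from the previous one by analytic continuation of $f^{-1}$, so $f|I(f)$ determines the germ.

\smallskip\noindent(P4) \emph{Renormalization windows.} Let $f_j\in\cI^\R$ converge to $f$. Then $f\in\cI^\R$ if and only if, for each $n$, the type of $R^nf_j$ is eventually constant. In that case it is eventually the type of $R^nf$, and $R^nf_j\to R^nf$.

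\smallskip
The two deep inputs are these.

\begin{beau}[\cite{S,LvS,LY}]
There is $\eps_0>0$ such that, for $f\in\cI^\R\cap\cC(\delta)$, we have $\mod R^nf\ge\eps(\delta)>0$ for all $n$, and $\mod R^nf\ge\eps_0$ for $n\ge N(\delta)$.
\end{beau}

\begin{rigid}[\cite{L1,GS,KSS}]
Every one-sided sequence of types is realized by exactly one real polynomial $p_c$.
\end{rigid}

We record three consequences. First, by (P1), the maps $h_{\mu_j}$ of a bounded sequence form a precompact family of homeomorphisms of $\C$. Second, the Schwarz Lemma applied to $t\mapsto h_{t\mu/\|\mu\|}(z)-z$ gives, for $\eps$-admissible $\mu$ with $\|\mu\|\le1/2$,
\begin{equation}\label{lip}
|h_\mu(z)-z|\le C(\eps,r)\|\mu\|,\qquad |z|\le r .
\end{equation}
Third, the renormalization interval of a real germ $g$ lies between the orientation reversing fixed point $\alpha$ and the other real preimage of $\alpha$. By straightening, these two points are well inside $I(g)$. Hence, for $f\in\cI^\R\cap\cC(\delta)$,
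\begin{equation}\label{scales}
|a_n/a_m|\le C\theta^{\,n-m},\qquad n\ge m,
\end{equation}
where $C$ and $\theta<1$ depend on $\delta$.

\subsection{Renormalization of coefficients}
If $\mu$ is admissible for $f$, put $\mu^{(n)}(z)=\mu(a_n(f)z)$.

\begin{lem}\label{zoom}
There is $\eps_1>0$ such that, if $\mu$ is $\eps$-admissible for $f$, then $\mu^{(n)}$ is $\eps'(\eps)$-admissible for $R^nf$ for all $n$, and $\eps_1$-admissible for $n\ge N(\eps)$. Moreover
\begin{equation}\label{zoomeq}
h_{\mu^{(n)}}(z)=\frac{h_\mu(a_n(f)z)}{a_n(f_\mu)},\qquad (R^nf)_{\mu^{(n)}}=R^n(f_\mu).
\end{equation}
\end{lem}

\begin{proof}
Let $f:U\to V$ preserve $\mu$. By beau bounds, (P1) and \eqref{scales}, the $n$-th pre-renormalization has a symmetric representative with range in $V$ and modulus at least $\eps'(\eps)$. For large $n$ the modulus can be taken universal, since $a_n\to0$ uniformly. By analytic continuation of proper maps, this representative is a restriction of $(f|U)^{q_n}$, so it preserves $\mu$. The two sides of the first identity have the same coefficient and conjugate $R^nf$ to normalized germs. They therefore differ by a root of unity, which equals $1$ by continuity along $s\mu$.
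\end{proof}

\subsection{Changing the conjugacy}
Many coefficients give the same germ. The next two lemmas describe this freedom.

\begin{lem}\label{unique}
If $\mu,\nu$ are real and $f_\mu=f_\nu$, then $h_\mu=h_\nu$ on $K(f)$.
\end{lem}

\begin{proof}
For a symmetric representative, $f^{-1}(\R)$ is a star of $2d$ arcs at $0$. It cuts the domain into $2d$ sectors, and $f$ is injective on each arc and each sector. Number them counterclockwise from the positive real axis, and do the same for $f_\mu$. Both conjugacies respect the numbering. So if $x\in K(f)$ and they agree at $f(x)$, they agree at $x$. They agree at $0$, and (P3) finishes the proof.
\end{proof}

\begin{lem}\label{adjust}
Let $(f_j,\mu_j)$ be a bounded sequence, with $\mu_j$ $\eps$-admissible and $h_{\mu_j}\to h$. In each of the following cases there are, along a subsequence, $\eps''(\eps)$-admissible $\nu_j$ with $(f_j)_{\nu_j}=(f_j)_{\mu_j}$ and the stated bound.
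\begin{enumerate}
\item[(a)] If the $\mu_j$ are real, then the $\nu_j$ are real and $\|\nu_j\|\le\|\mu[h]\|+o(1)$.
\item[(b)] If $h=\id$, then $\|\nu_j\|=O(\sup_D|h_{\mu_j}-\id|)$ for some fixed disk $D$.
\end{enumerate}
\end{lem}

\begin{proof}
This is the pullback construction of \cite{DH}. Write $h_j=h_{\mu_j}$ and $g_j=(f_j)_{\mu_j}$. By (P1), we may assume that representatives $f_j:U_j\to V_j$ preserving $\mu_j$ converge to some $f:U\to V$, with modulus bounded below in terms of $\eps$. Then $g_j\to g=hfh^{-1}$ on $h(U)$. Take a smooth symmetric disk $W\Subset V$ so large that $f:W'=f^{-1}(W)\to W$ keeps more than half of the modulus. Put $W_j'=f_j^{-1}(W)$.

We first find quasiconformal maps $H_j\to h$ of $\C$, equal to $h$ outside $W$, whose coefficients obey the stated bound and which satisfy
\begin{equation}\label{bdry}
g_j\circ H_j=H_j\circ f_j\quad\text{on }\partial W_j'.
\end{equation}
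Near $\partial W'$, a branch of $f^{-1}\circ f_j$ tends to the identity. Multiply its difference from the identity by a fixed symmetric bump function. This extends it to a diffeomorphism $\varphi_j$ of $\C$, supported near $\partial W'$, with $\varphi_j\to\id$ in $C^1$. In case (a), obtain $\psi_j$ in the same way from $g_j^{-1}\circ g$ near $h(\partial W')$, and set $H_j=\psi_j\circ h\circ\varphi_j$. In case (b), obtain $H_j$ in this way directly from $g_j^{-1}\circ f_j$. The bound then follows from Cauchy's estimate, since $|g_j-f_j|=O(\sup_D|h_j-\id|)$ near $\partial W'$ for a disk $D\Supset V$.

Now fix a large $j$ and redefine $H_j$ in $W_j'$. For $w$ in the annulus $A=\overline W\setminus W_j'$, the segment $[h_j(w),H_j(w)]$ is short and lies in $Y=h_j(V_j)\setminus K(g_j)$. If $f_j^m(z)=w\in A$, lift this segment by $g_j^m$ starting at $h_j(z)$, and let $H_j(z)$ be the endpoint. By \eqref{bdry} and shortness of the segments, the definitions match on the boundaries of the annuli $f_j^{-m}(A)$. Comparing degrees, each of these annuli is mapped homeomorphically onto $g_j^{-m}(H_j(A))$. The dilatation does not increase.

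The lifts have bounded hyperbolic length in $Y$, so their diameters tend to $0$ as $z\to K(f_j)$. Setting $H_j=h_j$ on $K(f_j)$ therefore gives a homeomorphism of $\C$ that conjugates $f_j$ to $g_j$ on $W_j'$. We now use the gluing lemma \cite[Ch.~I, Lemma 2]{DH}: a homeomorphism which is quasiconformal off a compact set, and agrees on that set with a quasiconformal map, is quasiconformal and has the derivatives of that map almost everywhere on the set. Thus $\nu_j=\mu[H_j]$ is admissible and obeys the bound.

Finally, $H_j$ and $h_{\nu_j}$ differ by a root of unity. It equals $1$, because in case (a) both maps are increasing on $\R$, and in case (b) both tend to the identity.
\end{proof}

\section{Hairiness}\label{hair}

\begin{lem}\label{dense}
For every $\eta>0$ there is $N$ such that, for every polynomial $p=p_c\in\cI^\R$ and $0<|z|\le|a_N(p)|$, the disk of radius $\eta|z|$ about $z$ meets $K(p)$.
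\end{lem}

\begin{proof}
Suppose that this disk $B$ misses $K(p)$. We bound $N$ in terms of $\eta$. Write $z_t=p^t(z)=|z_t|e^{i\vartheta_t}$ and, as long as $z_t\notin\R$,
\[
E_t=\frac{|z|\,|Dp^t(z)|}{|\Im z_t|}.
\]
Then
\begin{equation}\label{gain}
E_0\ge1,\qquad \frac{E_{t+1}}{E_t}=\frac{d\,|\sin\vartheta_t|}{|\sin d\vartheta_t|}\ge1,
\end{equation}
and the ratio is bounded away from $1$ when $|\sin\vartheta_t|$ is bounded away from $0$.

Since $[-1,1]\subset K(p)$, every iterate maps $B$ into $\widehat\C\setminus[-1,1]$. On $\{|w|\le1/2\}$, the hyperbolic density of this domain is comparable to $1/|\Im w|$. By the Schwarz Lemma,
\begin{equation}\label{upper}
z_t\notin\R\quad\text{and}\quad E_t\le C/\eta\qquad\text{whenever }|z_t|\le1/2 .
\end{equation}

Put $r_m=|a_m|$. Choose pre-renormalizations $P_m=p^{q_m}:U_m\to V_m$ with moduli bounded below and $\diam V_m\asymp r_m$. By \eqref{scales} there is a universal $m_0$ such that, for $m_0\le m\le N-m_0$, we have $V_m\subset\{|w|\le1/2\}$ and $z\in P_m^{-1}(U_m)$. As $z\notin K(p)$, its $P_m$-orbit reaches $U_m\setminus P_m^{-1}(U_m)$, say at the point $z_t$, $t=t_m$.

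By (P1), $|z_t|\asymp r_m$, and a disk about $z_t$ of radius comparable to $r_m$ lies in $V_m\setminus K(P_m)$. This disk pulls back univalently to a neighborhood of $z$ that omits $0$. The Koebe $1/4$-Theorem gives $|z|\,|Dp^t(z)|\ge C^{-1}|z_t|$. Together with \eqref{upper}, this yields $|\sin\vartheta_t|\ge C^{-2}\eta$.

So at each time $t_m$ the ratio in \eqref{gain} exceeds $1$ by an amount depending only on $\eta$. By \eqref{upper}, the number of distinct times $t_m$ is bounded in terms of $\eta$. Since $|z_{t_m}|\asymp r_m$, \eqref{scales} shows that each time comes from boundedly many $m$. Hence $N$ is bounded.
\end{proof}

\begin{cor}\label{forget}
Let $(f_j,\mu_j)$ and $(f_j,\nu_j)$ be bounded sequences with real coefficients and $(f_j)_{\mu_j}=(f_j)_{\nu_j}$. If $n_j\to\infty$, then
\[
h_{\mu_j^{(n_j)}}-h_{\nu_j^{(n_j)}}\to0 .
\]
\end{cor}

\begin{proof}
By Lemma \ref{unique} and \eqref{zoomeq}, the two maps agree on $X_j=K(f_j)/a_{n_j}(f_j)$. Both families are precompact by Lemma \ref{zoom}. It remains to see that every disk meets $X_j$ for large $j$. If the $f_j$ are polynomials, this follows from Lemma \ref{dense} and \eqref{scales}. In general, by (P2) and Lemma \ref{zoom}, the $X_j$ are images of the corresponding sets for the straightenings under a precompact family of homeomorphisms.
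\end{proof}

\section{From beau bounds to uniform contraction}\label{uniform}

\begin{thm}\label{flat}
If $(f_j,\mu_j)$ is bounded and $n_j\to\infty$, then $h_{\mu_j^{(n_j)}}\to\id$.
\end{thm}

\begin{proof}
\emph{Real coefficients.} Let $\cL$ be the set of all limits $\lim h_{\mu_j^{(n_j)}}$, over all bounded sequences with real coefficients and all $n_j\to\infty$. Put
\[
\kappa=\sup_{h\in\cL}\|\mu[h]\|.
\]
It suffices to show that $\kappa=0$. Indeed, each $h\in\cL$ is then of the form $z\mapsto az$ with $a>0$, and it conjugates two normalized germs, so $a=1$.

Take $h=\lim h_{\mu_j^{(n_j)}}\in\cL$. Split $n_j=m_j+l_j$ with $m_j,l_j\to\infty$, and put
\[
F_j=R^{m_j}f_j,\qquad G_j=R^{m_j}\big((f_j)_{\mu_j}\big).
\]
By Corollary \ref{forget},
\begin{equation}\label{any}
h=\lim h_{\nu_j^{(l_j)}}
\end{equation}
for \emph{every} bounded sequence $(F_j,\nu_j)$ with $\nu_j$ real and $(F_j)_{\nu_j}=G_j$. We make two choices of $\nu_j$.

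First, $F_j,G_j\in\cC(\eps_0)$ for large $j$, so (P2) provides $\nu_j$ with $\|\nu_j\|\le k(\eps_0)$. Hence $\kappa\le k(\eps_0)<1$.

Second, suppose that $\kappa>0$. Along a subsequence, $h_{\mu_j^{(m_j)}}$ converges to an element of $\cL$. So Lemma \ref{adjust}(a) provides $\nu_j$ with $\kappa_j:=\max(\kappa,\|\nu_j\|)\to\kappa$. By Lemma \ref{zoom} and normality, along a further subsequence the limit
\[
H_t(z)=\lim h_{(t\nu_j/\kappa_j)^{(l_j)}}(z)
\]
exists locally uniformly in $(t,z)\in\D\times\C$. It is a holomorphic motion with $H_0=\id$. We have $H_\kappa=h$ by \eqref{any}, and $H_t\in\cL$ for every real $t$.

The Beltrami coefficient of a holomorphic motion of $\C$ is a holomorphic function of $t$ with values in the unit ball of $L^\infty$ \cite[Theorem 2]{BR}. Thus $\phi(t)=\mu[H_t]/t$ is holomorphic, $\|\phi(t)\|\le1$ by the Schwarz Lemma, and $\|\phi(\sqrt\kappa)\|\le\sqrt\kappa$. Apply Harnack's inequality to $1-\Re\ell(\phi(t))$ for each linear functional $\ell$ of norm one. We get
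\[
\|\mu[h]\|=\kappa\|\phi(\kappa)\|\le\kappa\big(1-b(1-\sqrt\kappa)\big),
\]
where $b>0$ depends only on $\kappa$. Taking the supremum over $h\in\cL$ gives a contradiction.

\smallskip
\emph{Complex coefficients.} Let $k=\sup\|\mu_j\|<1$ and
\[
\mu_{j,t}=\frac{\mu_j+\mu_j^*}2+t\,\frac{\mu_j-\mu_j^*}{2i}.
\]
For $|\Im t|\le1$ this differs from a convex combination of $\mu_j$ and $\mu_j^*$ by at most $|\Re t|$. So $\|\mu_{j,t}\|\le(1+k)/2$ on a fixed convex neighborhood $\Omega$ of $[-i,i]$. For each $z$, the functions $t\mapsto h_{\mu_{j,t}^{(n_j)}}(z)$ are holomorphic and uniformly bounded on $\Omega$. For real $t$ the coefficients are real, so these functions tend to $z$. By Vitali's theorem they tend to $z$ at $t=i$, where $\mu_{j,t}=\mu_j$. Precompactness makes the convergence locally uniform in $z$.
\end{proof}

\section{From uniform to exponential contraction}\label{expo}

\begin{thm}\label{exp}
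There is $\lambda=\lambda(d)<1$ with the following property. If $\mu$ is $\eps$-admissible for $f\in\cI^\R$ and $\|\mu\|\le k<1$, then
\[
R^n(f_\mu)=(R^nf)_{\nu_n},\qquad\|\nu_n\|\le C(\eps,k)\,\lambda^n\|\mu\|,
\]
where the $\nu_n$ are $\tilde\eps$-admissible for some $\tilde\eps=\tilde\eps(\eps)>0$.
\end{thm}

\begin{proof}
Let $\eps_2=\min(\eps_1,\eps''(\eps_1))$, with the constants of Lemmas \ref{zoom} and \ref{adjust}. We claim that for some $N=N(\eps,k)$ we can always write $R^N(f_\mu)=(R^Nf)_\nu$, where $\nu$ is $\eps_2$-admissible and $\|\nu\|\le\|\mu\|/2$.

Otherwise, let $(f_j,\mu_j)$ be a counterexample for $N=j$. For large $j$ we have $\mu_j\ne0$. By Theorem \ref{flat}, the holomorphic functions
\[
t\mapsto h_{(t\mu_j/\|\mu_j\|)^{(j)}}(z)-z
\]
tend to $0$ uniformly for $|t|\le k$ and $z$ in any compact set. They vanish at $t=0$. The Schwarz Lemma at $t=\|\mu_j\|$ gives $h_{\mu_j^{(j)}}-\id=o(\|\mu_j\|)$ on compact sets. Since $\mu_j^{(j)}$ is eventually $\eps_1$-admissible, Lemma \ref{adjust}(b) replaces it, along a subsequence, by an $\eps_2$-admissible coefficient of norm $o(\|\mu_j\|)$. This contradiction proves the claim.

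Apply the claim once with $(\eps,k)$, and then repeatedly with $(\eps_2,1/2)$. Use Lemma \ref{zoom} for the intermediate values of $n$. The theorem follows with $\lambda=2^{-1/N(\eps_2,1/2)}$.
\end{proof}

\section{Horseshoe}\label{horse}

\subsection{Construction and attraction}\label{constr}
A \emph{tower} over $\omega\in\Sigma$ is a sequence $(f_n)_{n\in\Z}$ in $\cI^\R$ such that $Rf_n=f_{n+1}$, the type of $f_n$ is $\omega_n$, and $\inf\mod f_n>0$. By beau bounds, every tower lies in $\cC(\eps_0)$.

For the rest of the paper, fix a real polynomial $p$ whose sequence of types contains every finite word. Given $\omega$, choose $n_j\to\infty$ so that $R^{n_j+i}p$ has type $\omega_i$ for $|i|\le j$. By (P1) and (P4), a diagonal subsequence gives a tower $f_i=\lim R^{n_j+i}p$ over $\omega$.

This tower is unique. If $(g_n)$ is another, then rigidity and (P2) give $g_{-j}=(f_{-j})_{\mu_j}$ for a bounded sequence $(f_{-j},\mu_j)$. The maps $h_{\mu_j^{(j+i)}}$ conjugate $f_i$ to $g_i$ on a fixed neighborhood of $K(f_i)$, and they tend to the identity by Theorem \ref{flat}. Hence $f_i=g_i$.

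Set $\Phi(\omega)=f_0$ and $\cA=\Phi(\Sigma)\subset\cC(\eps_0)$. Then $\cA$ is precompact and $\Phi\circ\sigma=R\circ\Phi$. If $\omega^j\to\omega$, every limit of the towers over $\omega^j$ is a tower over $\omega$, by (P4). So $\Phi$ is continuous.

Let $f\in\cI^{(\R)}$. Extend the sequence of types of its real straightening to some $\omega\in\Sigma$, and put $g=\Phi(\omega)$. By rigidity and (P2), $f$ is linearly conjugate to some $g_\mu$, with bounds on $\mu$ depending only on $\mod f$. By Theorem \ref{exp}, $R^nf=(R^ng)_{\nu_n}$ for $n\ge1$, with $\|\nu_n\|\le C\lambda^n$. The Schwarz Lemma on the disk $t\mapsto(R^ng)_{t\nu_n/\|\nu_n\|}$ gives
\[
\dist(R^nf,R^ng)\le\|\nu_n\|\le C\lambda^n.
\]
The uniform estimate near $K(R^ng)$ follows from \eqref{lip}. It remains to show that $\Phi$ is injective and has a continuous inverse.

\subsection{The inverse coding}\label{inverse}
Let $F=\Phi(\omega)$, with tower $(f_n)$. Rescale $f_{-n}$ linearly to a germ $G_n$ whose $n$-th pre-renormalization is $F$. By \eqref{scales} the intervals $I(G_n)$ exhaust $\R$. Hence $F$ continues to a real-analytic map $\R\to\R$, equal to an iterate of $G_n$ on $I(G_n)$.

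The next lemma is a case of the injectivity of renormalization \cite[Ch.~VI]{MvS}. We include a proof.

\begin{lem}\label{inj}
If $g\in\cI^\R$ and $Rg=\Phi(\omega)$, then $g=\Phi(\sigma^{-1}\omega)$. In particular, $\Phi$ is injective.
\end{lem}

\begin{proof}
Rescale $g$ so that its first pre-renormalization is $F$. By analyticity, $F$ is an iterate of $g$ on all of $I=I(g)$. Take $G=G_n$ with $I(G)\supset I$. The point $g(0)$ is a critical value of $F|I$, so $g(0)=G^k(0)$ for some $k\ge1$. Both $g$ and $G^k$ commute with $F$, so they agree on the infinite $F$-orbit of $0$. Hence $g=G^k$ on $I$.

For $0<i<k$ we have $0\notin G^i(I)$, since the only critical point of $g$ is $0$ and it is not periodic. So $I\cap G^i(I)$ is a $g$-invariant interval on which $g$ is monotone. All cycles are repelling, so it has at most one point. Thus $I$ is a periodic interval of $G$ of period $k$, and $g=G_m$ for some $m$ by (P3). As $F$ is the first pre-renormalization of $g$, we have $m=1$.
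\end{proof}

The following is proved in Appendix \ref{app}.

\begin{prop}\label{periods}
If $\Phi(\omega^j)\to\Phi(\omega)$, then the periods of the types $\omega^j_{-1}$ are bounded.
\end{prop}

Suppose that $\Phi(\omega^j)\to\Phi(\omega)$. By (P4), for each $n\ge0$ we eventually have $\omega^j_n=\omega_n$. By Proposition \ref{periods}, every subsequence has a further subsequence along which $\omega^j_{-1}$ is constant and $\Phi(\sigma^{-1}\omega^j)$ converges. By (P4) and Lemma \ref{inj}, the limit is $\Phi(\sigma^{-1}\omega)$. Thus $\Phi(\sigma^{-1}\omega^j)\to\Phi(\sigma^{-1}\omega)$, and by induction $\omega^j\to\omega$. This proves the Main Theorem.

\appendix
\section{Convergence along the real line}\label{app}

\subsection{Nice intervals}
We work with the single polynomial $p$ of \S\ref{constr}. Let $c_t=p^t(0)$, and let $I_m\ni0$ be the periodic interval of period $q_m$. All critical values of the iterates of $p$ are real. So if an iterate maps an interval diffeomorphically onto an open interval $L$, the inverse extends univalently to $\C\setminus(\R\setminus L)$, and the Koebe distortion theorem applies.

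We recall some standard notions \cite{Ma,MvS}. A symmetric open interval $T$ is \emph{nice} if it is disjoint from
\[
O(T)=\bigcup_{t\ge0}p^t(\partial T).
\]
Let $v=v(T)$ be the first return time of $0$ to $T$, and $T^1\ni0$ the corresponding return domain, which is again nice. The intervals $p^t(T^1)$, $0\le t<v$, are disjoint, and for $t>0$ one endpoint is $c_t$. The return is \emph{central} if $c_v\in T^1$. Repeating the construction gives the \emph{principal nest} $T=T^0\supset T^1\supset T^2\supset\cdots$.

Let $\alpha_m$ be the orientation reversing fixed point of $p^{q_m}|I_m$, and $A_m=(-|\alpha_m|,|\alpha_m|)$. This interval is nice, and the closures of the intervals of its nest shrink to $I_{m+1}$. By beau bounds and straightening, $|A_m|/|I_m|$ is bounded away from $0$ and $1$.

\begin{realb}[Martens \cite{Ma}; see {\cite[Theorem 3.2]{LS}}]
There is $\tau<1$ such that $|T^2|\le\tau|T|$ for every sufficiently small nice interval $T$ with non-central return.
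\end{realb}

For $T$ in the nest of $A_{m-1}$, define its \emph{successor} $S$ and a finite set $E\subset\overline{T^1}$ as follows. If $c_v\notin T^l$ for some $l$, take the least such $l$, and put $S=T^l$ and $E=\partial T^1\cup\dots\cup\partial T^l$. Otherwise $v=q_m$, and we put $S=A_m$ and $E=\partial A_m$. In both cases
\begin{equation}\label{orbit}
O(S)\subset O(T)\cup\bigcup_{0\le t<v}p^t(E).
\end{equation}
By the real bounds and the bound on $|A_m|/|I_m|$, passing to the successor twice shrinks a small $T$ by a definite factor.

\subsection{Gaps between critical values}

\begin{lem}\label{gaps}
For $M>1$ and $\ell>0$ there is $\delta>0$ such that the following holds for all large $n$. Rescale $p$ so that $I_n=[-1,1]$. Then every interval $L\subset[-M,M]$ of length $\ell$ contains an interval of length $\delta$ free of the critical values $c_1,\dots,c_{q_n}$ of $p^{q_n}$.
\end{lem}

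\begin{proof}
Call a length \emph{definite} if it is bounded below in terms of $M$ and $\ell$. Let $m<n$ be maximal with $I_m\supset[-M,M]$. Let $T$ be the first interval in the nest of $A_m$ that lies in $[-M,M]$. Then $O(T)\cap[-M,M]=\partial T$, so an open subinterval of $L$ of definite length misses $O(T)$.

Pass from $T$ to its successor repeatedly until $v(T)=q_n$. All these intervals have lengths between $2$ and $2M$, so the number of steps is bounded in terms of $M$. It is therefore enough to prove the following for each of them.

\smallskip
\emph{If an open interval $L\subset[-M,M]$ of definite length misses $O(T)$, then either a definite subinterval is free of critical values, or $v<q_n$ and a definite subinterval misses $O(S)$.}

\smallskip
Let $L'$ be the open middle third of $L$.

\emph{Case 1: $c_t\in L'$ for some $0<t<v$.} Pull $L$ back along $c_0,\dots,c_t$. The pullbacks miss $\partial T$. So those containing $c_1,\dots,c_t$ are disjoint from $T$, and the one containing $0$ lies in $T$. Thus $p^{t-1}$ maps an interval $L_1\ni c_1$ diffeomorphically onto $L$, and $L_1\cap p(\R)\subset p([-M,M])$. The last interval is $M^d$ times as long as $p(I_n)$. By Koebe distortion, $p^t(I_n)\cap L$ has definite length. Its interior is free of critical values, because these are endpoints of the intervals $p^s(I_n)$, $1\le s\le q_n$, whose interiors are disjoint.

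\emph{Case 2: there is no such $t$.} If $v=q_n$, then $L'$ contains at most one critical value and we are done. Let $v<q_n$. An interval $p^t(T^1)$, $0<t<v$, that meets $L'$ contains an endpoint of $L'$. So at most three of the disjoint intervals $p^t(T^1)$, $0\le t<v$, meet $L'$. Shrinking $L'$ by a definite factor, we may assume that it lies on one side of $0$, and either misses all these intervals or lies in one of them. By \eqref{orbit}, it remains to find a definite gap of $p^t(E)$ in $L'\subset p^t(T^1)$. This is clear if $E=\partial A_m$.

Otherwise, let $x_k$ be the point of $p^t(\partial T^k)$ on the same side of $0$ as $L'$. The sequence $x_1,\dots,x_l$ is monotone, $p^v(x_{k+1})=\pm x_k$ with a fixed sign, and $p^v$ has no critical point between $x_2$ and $x_l$. Suppose that, along a sequence of such configurations, the points $x_k$ became dense in $L'$. On the middle half of $L'$, the maps $\pm p^v$ would be diffeomorphisms tending to the identity. By normality of univalent maps, their inverses would tend to the identity on the upper half-plane. But these inverses send the upper half-plane into a component of $p^{-1}(\C\setminus\R)$, which is a sector of angle $\pi/d$. This contradiction gives the definite gap.
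\end{proof}

\subsection{Propagation of convergence}

\begin{lem}\label{prop}
Let $F$ be holomorphic and non-constant on a domain $W$. Let $F_j$ be polynomials converging to $F$ uniformly on some open subset of $W$. Suppose that their sets of critical values accumulate in $\C$ only on a closed nowhere dense subset $P$ of $\R$. Then $F_j\to F$ locally uniformly on $W$.
\end{lem}

\begin{proof}
The set $Z=F^{-1}(P)\cup\{F'=0\}$ is closed in $W$ and totally disconnected. Hence $W\setminus Z$ is connected, and each point of $Z$ is enclosed by arbitrarily small Jordan curves in $W\setminus Z$. By the Maximum Principle, it suffices to prove convergence on $W\setminus Z$.

Let $\Omega\neq\emptyset$ be the open set of points of $W\setminus Z$ near which $F_j\to F$ uniformly. We show that it is closed in $W\setminus Z$. Let $z\in W\setminus Z$ be in its closure. Choose a disk $\Delta$ about $F(z)$ which is free of critical values of $F_j$ for large $j$, and which carries a branch $\varphi$ of $F^{-1}$ with $\varphi(F(z))=z$. Take $z'\in\Omega\cap\varphi(\Delta)$, and let $\varphi_j$ be the branch of $F_j^{-1}$ on $\Delta$ sending $F_j(z')$ to $z'$. The univalent maps $\varphi_j$ tend to $\varphi$ near $F(z')$, hence on all of $\Delta$. So $F_j\to F$ locally uniformly on $\varphi(\Delta)$, and $z\in\Omega$.
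\end{proof}

\subsection{Proof of Proposition \ref{periods}}
Let $F=\Phi(\omega)$, continued analytically to a connected neighborhood $W$ of $\R$. Suppose that, along a subsequence, the periods $\pi_j$ of $\omega^j_{-1}$ tend to infinity. By the construction of $\Phi(\omega^j)$, there are $n_j\to\infty$ with $q_{n_j}/q_{n_j-1}=\pi_j$ such that the polynomials $F_j=R^{n_j}p$ converge to $F$ near $0$. For each $j$ we use the coordinate in which $p^{q_{n_j}}=F_j$, so that $|I_{n_j}|\asymp1$.

Pass to a subsequence along which the sets of critical values of $F_j$ converge as closed subsets of $\R$. By Lemma \ref{gaps} the limit is nowhere dense. By Lemma \ref{prop}, $F_j\to F$ on $W$.

The germs $G_n$ of \S\ref{inverse} are even. The boundary fixed point of $I(G_n)$ is repelling, and the critical value is interior. So a slightly smaller symmetric closed interval $L$ is mapped into its interior by $G_n$, and hence by $F$. Take $n$ so large that the interior of $L$ contains every $I_{n_j}$. Then $F_j(L)\subset L$ for large $j$.

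The nest of $A_{n_j-1}$ shrinks to $I_{n_j}$, so $L$ contains an endpoint of one of its intervals. An iterate of $F_j$ takes this point to $\alpha_{n_j-1}$. Thus $\alpha_{n_j-1}\in L$, and the intervals $I_{n_j-1}$ stay in a fixed compact subset of $\R$. Now $I_{n_j-1}$ contains $\pi_j$ intervals of the cycle of $I_{n_j}$, each with a critical point of $F_j$ in its interior. Since $F_j'\to F'\not\equiv0$ on $W$, Hurwitz's theorem bounds $\pi_j$. This is a contradiction. \qed

\end{document}
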